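\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathbf i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Anderson localization without normal forms]{Long-time Anderson Localization for the Nonlinear Schr\"odinger Equation without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the long-time localization theorem of Cong, Shi and Zhang for the $1D$ nonlinear random Schr\"odinger equation with small coupling $\epsilon$. One scalar recursive inequality replaces the Birkhoff normal form. It also gives the longer time scale $\exp(c|\ln\epsilon|^2)$ and the smaller wavefront displacement $O(|\ln\epsilon|)$.
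\end{abstract}

\maketitle

\section{Introduction}

Anderson \cite{And58} discovered that a random potential can stop a wave packet from spreading. For linear equations this is well understood in one dimension \cite{GMP77} and at high disorder \cite{FS83,AM93}. We are concerned with the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{nls}
\ii\dot q_j=\epsilon_1(q_{j-1}+q_{j+1})+v_jq_j+\epsilon_2|q_j|^2q_j,\qquad j\in\Z,
\end{equation}
where $\epsilon_1,\epsilon_2\ge0$ and the $v_j$ are independent and uniformly distributed on $[0,1]$. We write $\|\cdot\|$ for the norm of $\ell^2(\Z)$ and $\N=\{0,1,2,\dots\}$. Localization of a solution is measured by its tail masses
\[
\tau_a(t)=\sum_{|j|>a}|q_j(t)|^2,\qquad a\ge0.
\]

Numerical experiments indicate that the nonlinearity eventually makes the packet spread; see the review \cite{FKS12}. On the rigorous side, Fr\"ohlich-Spencer-Wayne \cite{FSW86} and Bourgain-Wang \cite{BW08} constructed special solutions of nonlinear random lattice equations that stay localized forever. Benettin-Fr\"ohlich-Giorgilli \cite{BFG88} proved long-time stability for localized data.

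General $\ell^2$ data were treated by Wang-Zhang \cite{WZ09}. Building on Bourgain-Wang \cite{BW07}, they used a Birkhoff normal form to construct barriers that hold the mass back for times of order $(\epsilon_1+\epsilon_2)^{-A}$, with $A$ arbitrary. They conjectured that the wavefront moves more slowly than any power of time. Cong-Shi-Zhang then reached a super-polynomial time scale.

\begin{thm}[{\cite[Theorem 1.2]{CSZ21}}]\label{csz}
Let $q(0)\in\ell^2(\Z)$, $\delta>0$ and $j_0\in\N$ satisfy $\tau_{j_0}(0)<\delta$, and let $0<\alpha<1/100$. If $\epsilon=\epsilon_1+\epsilon_2>0$ is small enough in terms of $\alpha$ and $\|q(0)\|$, then with probability at least $1-\epsilon^{\alpha/2}$,
\[
\tau_{j_0+N'}(t)<2\delta\quad\text{for all }\ |t|\le\delta\exp\left(\frac{|\ln\epsilon|^2}{200\ln|\ln\epsilon|}\right),
\qquad N'=\left|\frac{\ln\epsilon}{200\ln|\ln\epsilon|}\right|^2.
\]
\end{thm}

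Their proof composes many symplectic transformations and tracks how the frequencies and the remainders depend on $v$. Recently Mi-Sun-Wang-Zhao \cite{MSWZ26} used a leaner version of this normal form, in which the frequencies stay fixed, to bound the second moment on a time scale of the same form. Their construction still requires weighted norms of Hamiltonians, Lie series and an iteration of symplectic maps.

Our purpose is to prove Theorem \ref{csz} directly from \eqref{nls}, without any of these tools. The argument gives the following stronger statement.

\begin{thm}\label{main}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $0<\epsilon=\epsilon_1+\epsilon_2<\varepsilon_0$ and $j_0\in\N$. With probability at least $1-\epsilon^{1/20}$, for every $\delta>0$ and every solution of \eqref{nls} with
\[
\|q(0)\|^2\le\epsilon^{-1/2},\qquad \tau_{j_0}(0)<\delta,
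\]
one has
\[
\tau_{j_0+N}(t)<2\delta\quad\text{for all }\ |t|\le\delta\exp\left(\frac{|\ln\epsilon|^2}{200}\right),
\qquad N=\left\lfloor\frac{|\ln\epsilon|}{40}\right\rfloor.
\]
\end{thm}

\begin{rem}
\begin{itemize}
\item[]
\item[$\bullet$] The time, the displacement and the probability all improve on Theorem \ref{csz}. Both theorems concern the regime $\epsilon\to0$. Neither settles the Wang-Zhang conjecture for fixed $\epsilon$ and $t\to\infty$.

\item[$\bullet$] In \cite{CSZ21} the threshold for $\epsilon$ is chosen after the datum and is denoted $\varepsilon(\alpha)$. Its dependence on $\|q(0)\|$, which we have made explicit, cannot be removed. Indeed, take $\epsilon_2=0$, $\delta=1$, and let $q(0)$ equal $\lambda$ at the origin and $0$ elsewhere. For fixed $\epsilon>0$ and $k\ge1$, the exponential series gives
\[
q_k(t)=\lambda\left(\frac{(-\ii\epsilon t)^k}{k!}+O(t^{k+1})\right)\quad\text{as }t\to0,
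\]
uniformly in $v$. Choosing $k>j_0+N'$, then $t>0$ small, then $\lambda$ large, we get $\tau_{j_0+N'}(t)>2\delta$ for every $v$.
\end{itemize}
\end{rem}

The proof rests on two observations.
\begin{itemize}
\item[(1)] The current through a bond is a multiple of the \emph{imaginary part} of a monomial in $q,\bar q$. Since \eqref{nls} has real coefficients, integrating such a term by parts in time produces only boundary terms and imaginary parts of further monomials. A resonant monomial is real, so it drops out.

This idea is not new. Writing the current as a time derivative plus a small remainder is the method of Huveneers \cite{Huv13} and De Roeck-Huveneers-Pro\'sniak \cite{DHP23} for disordered oscillator systems in equilibrium. The work closest to ours is that of De Roeck-Giacomin-Hannani-Huveneers \cite{DGHH25}. They exclude resonant terms by the same time-reversal symmetry, and they bound the maximum of a wave packet from below in chains with quartic coupling. The symmetry is classical in the construction of formal integrals (see \cite{Gio88}), and repeated integration by parts is a known substitute for normal forms in dispersive equations \cite{BIT11}.

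\item[(2)] Our contribution is to close this procedure without writing any expansion. We follow a single number $X_s$, the largest time integral of the imaginary part of a monomial that can occur at step $s$. The boundary terms at step $s$ are bounded by a tail mass. That tail mass is in turn controlled by a current which is already counted in $X_{s+1}$. This yields
\[
X_s\le 2\gamma^{-1}\delta+\theta X_{s+1},
\]
where $\gamma$ bounds the divisors from below and $\theta$ is small. The first term is proportional to $\delta$ rather than to the total mass, which is why $\delta$ may be arbitrarily small. Only $e^{O(N)}$ monomials occur in $N$ steps, so we can take $N$ of order $|\ln\epsilon|$.
\end{itemize}

In \S2 we differentiate monomials along the flow and state the non-resonant condition. The recursive inequality is proved and iterated in \S3. The resonant potentials are estimated in \S4, and the parameters are chosen in \S5. No result from the works cited above is used.

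\section{Structure of the monomials}

In \S2 and \S3 we fix $v\in[0,1]^{\Z}$, integers $j_0\ge0$ and $N\ge1$, and a number $\eta>0$ with
\[
\epsilon_1+\epsilon_2\le\eta.
\]

The right side of \eqref{nls} is Lipschitz on bounded subsets of $\ell^2(\Z)$, so each datum has a unique local $C^1$ solution. It satisfies
\[
\frac{d}{dt}|q_j|^2=2\epsilon_1\Im\left(\bar q_jq_{j-1}+\bar q_jq_{j+1}\right).
\]
Sums of the right side over $j$ telescope. Summing over $\Z$ shows that $\|q(t)\|$ is constant, so the solution is global. Summing over $|j|>a$, where $a\in\N$, gives
\begin{equation}\label{current}
\dot\tau_a=2\epsilon_1\Im\left(q_a\bar q_{a+1}+q_{-a}\bar q_{-a-1}\right).
\end{equation}

For a monomial $m=\prod_jq_j^{n_j}\bar q_j^{\,n_j'}$ with finitely many factors, put
\[
\deg m=\sum_j(n_j+n_j'),\qquad \Omega(m)=\sum_j(n_j-n_j')v_j.
\]
We write $m(t)$ for its value at $q(t)$. We call $m$ \emph{resonant} if $n_j=n'_j$ for all $j$. In that case $m=\prod_j|q_j|^{2n_j}$, so $\Im m=0$.

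\begin{defn}
For $0\le s\le N$, let
\[
a_s=j_0+N-s,\qquad A_s=\{j\in\Z:\ a_s\le|j|\le j_0+N+s+1\}.
\]
Let $\M_s$ be the finite set of monomials $m$ in the variables $q_j,\bar q_j$ ($j\in A_s$) with $2\le\deg m\le2s+2$.
\end{defn}

These sets increase with $s$. The two monomials in \eqref{current} with $a=a_s$ belong to $\M_s$.

\begin{prop}[\textbf{Derivative of a monomial}]\label{deriv}
Let $0\le s<N$ and $m\in\M_s$. There are finitely many $m_l\in\M_{s+1}$ and real constants $c_l$, with $\sum_l|c_l|\le4N\eta$, such that along every solution
\begin{equation}\label{key}
\frac{d}{dt}\Re m=\Omega(m)\Im m+\sum_lc_l\Im m_l.
\end{equation}
\end{prop}

\begin{proof}
Apply the product rule to $\ii\dot m$. By \eqref{nls}, each factor $q_j$ contributes $v_jm$ and three further monomials. These arise from replacing that factor by $q_{j-1}$, $q_{j+1}$ and $q_j^2\bar q_j$, and their coefficients are $\epsilon_1$, $\epsilon_1$ and $\epsilon_2$. Each factor $\bar q_j$ contributes in the same way, with the replacements conjugated and all four signs reversed. Hence
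\[
\ii\dot m=\Omega(m)m+\sum_lc_lm_l,\qquad c_l\in\R,\qquad \sum_l|c_l|\le(2\epsilon_1+\epsilon_2)\deg m\le4N\eta.
\]
A replacement either moves one index by $1$ or raises the degree by $2$, so $m_l\in\M_{s+1}$. Taking imaginary parts gives \eqref{key}.
\end{proof}

\begin{defn}[\textbf{Non-resonant condition}]
Let $\gamma>0$. The potential $v$ is \emph{$(\gamma,j_0,N)$-nonresonant} if $|\Omega(m)|\ge\gamma$ for every $m\in\M_{N-1}$ that is not resonant.
\end{defn}

\section{Analysis and estimates of the integrated currents}

In this section $v$ is $(\gamma,j_0,N)$-nonresonant and $q$ is a solution with $\|q(0)\|\le1$. Set
\[
\delta_0=\tau_{j_0}(0),\qquad\theta=\frac{8N\eta}{\gamma}.
\]
Fix $T\ge0$ and define
\[
X_s=\max_{m\in\M_s}\ \max_{|t|\le T}\left|\int_0^t\Im m(t')\,dt'\right|,\qquad0\le s\le N.
\]
Since $a_s\ge j_0$, we have $\tau_{a_s}(0)\le\delta_0$. Integrating \eqref{current} therefore gives
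\begin{equation}\label{tail}
\tau_{a_s}(t)\le\delta_0+4\eta X_s\qquad(|t|\le T,\ \ 0\le s\le N).
\end{equation}

\subsection{One step of the iteration}

\begin{lem}\label{step}
For $0\le s<N$, one has $X_s\le2\gamma^{-1}\delta_0+\theta X_{s+1}$.
\end{lem}

\begin{proof}
Let $m\in\M_s$ and $|t|\le T$. If $m$ is resonant, then $\Im m=0$ and $m$ contributes nothing to $X_s$. We may thus assume $|\Omega(m)|\ge\gamma$.

The monomial $m$ has at least two factors. Each has modulus at most $1$ and sits at a site $j$ with $|j|>a_{s+1}$. Hence $|m|\le\tau_{a_{s+1}}$ at all times. Together with \eqref{tail}, this gives
\[
|m(0)|\le\delta_0,\qquad|m(t)|\le\delta_0+4\eta X_{s+1}.
\]
Integrating \eqref{key} from $0$ to $t$, we obtain
\[
\gamma\left|\int_0^t\Im m(t')\,dt'\right|\le|m(0)|+|m(t)|+4N\eta X_{s+1}\le2\delta_0+8N\eta X_{s+1}.
\]
Divide by $\gamma$ and maximize over $m$ and $t$.
\end{proof}

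\subsection{The barrier theorem}

\begin{thm}\label{barrier}
Let $v$ be $(\gamma,j_0,N)$-nonresonant, let $\epsilon_1+\epsilon_2\le\eta$, and suppose that $\theta=8N\eta/\gamma\le1/2$. Then every solution with $\|q(0)\|\le1$ satisfies
\[
\tau_{j_0+N}(t)\le(1+2\theta)\,\tau_{j_0}(0)+4\eta\,\theta^N|t|\qquad\text{for all }t\in\R.
\]
\end{thm}

\begin{proof}
Take $T=|t|$. Every monomial has modulus at most $1$ along the solution, so $X_N\le|t|$. Applying Lemma \ref{step} $N$ times yields
\[
X_0\le\frac{2\delta_0}{\gamma}\left(1+\theta+\dots+\theta^{N-1}\right)+\theta^NX_N\le\frac{4\delta_0}{\gamma}+\theta^N|t|.
\]
Insert this into \eqref{tail} with $s=0$, and note that $16\eta/\gamma\le2\theta$.
\end{proof}

\section{Estimate on the measure of resonant potentials}

\begin{lem}\label{measure}
The potential $v$ fails to be $(\gamma,j_0,N)$-nonresonant with probability at most $2^{10N+1}\gamma$.
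\end{lem}

\begin{proof}
The set $A_{N-1}=\{j:\ j_0<|j|\le j_0+2N\}$ has $4N$ points. The elements of $\M_{N-1}$ are thus monomials of degree at most $2N$ in $8N$ variables, and there are at most $\binom{10N}{2N}\le2^{10N}$ of them.

If $m$ is not resonant, some $v_j$ has a nonzero integer coefficient in $\Omega(m)$. With the other coordinates fixed, the inequality $|\Omega(m)|<\gamma$ confines $v_j$ to an interval of length at most $2\gamma$. By Fubini's theorem this event has probability at most $2\gamma$. A union bound finishes the proof.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=|\ln\epsilon|$ and choose
\[
N=\lfloor L/40\rfloor,\qquad\eta=\epsilon^{1/2},\qquad\gamma=\epsilon^{1/4},\qquad\text{so that}\quad\theta=8N\epsilon^{1/4}.
\]
Since $2^{10}<e^7$, we have $2^{10N+1}\gamma\le2\epsilon^{1/4-7/40}=2\epsilon^{3/40}$. Moreover,
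\[
\ln\theta^N=N\ln(8N)-\frac{NL}{4}=-\frac{L^2}{160}+O(L\ln L).
\]
Hence there is an absolute $\varepsilon_0\in(0,1)$ such that, for $0<\epsilon<\varepsilon_0$,
\begin{equation}\label{param}
N\ge1,\qquad2^{10N+1}\gamma\le\epsilon^{1/20},\qquad\theta\le\frac14,\qquad\theta^N\le\frac18e^{-L^2/200}.
\end{equation}
By Lemma \ref{measure}, $v$ is $(\gamma,j_0,N)$-nonresonant with probability at least $1-\epsilon^{1/20}$. Fix such a $v$.

Let $q$ and $\delta$ be as in the theorem, and put $u=\eta^{1/2}q$. Then $\|u(0)\|\le1$, and $u$ solves \eqref{nls} with couplings $\epsilon_1$ and $\epsilon_2/\eta$, whose sum is at most $\epsilon/\eta=\eta$. So Theorem \ref{barrier} applies to $u$. The tail masses of $u$ are $\eta$ times those of $q$. Dividing by $\eta$ and using \eqref{param}, we find for $|t|\le\delta e^{L^2/200}$ that
\[
\tau_{j_0+N}(t)\le(1+2\theta)\,\tau_{j_0}(0)+4\theta^N|t|<\frac32\delta+\frac12\delta=2\delta.\qedhere
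\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{csz}]
Take $\epsilon<\varepsilon_0$ so small that $\|q(0)\|^2\le\epsilon^{-1/2}$, $\ln L\ge1$ and $L/40\le N'$. Then Theorem \ref{main} applies, and its time interval contains that of Theorem \ref{csz}. Finally, $\tau_{j_0+N'}\le\tau_{j_0+N}$ and $\epsilon^{1/20}\le\epsilon^{\alpha/2}$.
\end{proof}

\end{document}
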